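\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\tP}{\widetilde P}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short Eulerian proof of the stability of ground states of a pressureless model of collective behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mucha and O\.za\'nski showed that the ground state $(\rho,v)=(1,0)$ of the viscous pressureless system with a repulsive Poisson force on $\T^d$, $d\geq 3$, is globally stable under perturbations that are small in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$. We give a short, self-contained proof, valid for all $p\in[1,d)$. It avoids Lagrangian coordinates and rests on one commutator estimate for the continuity equation damped by $(-\Delta)^{-1}$.
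\end{abstract}
\maketitle

\section{Introduction}

This note concerns the density $\rho$ and the velocity $v$ of a viscous gas without pressure, whose particles repel each other:
\begin{equation}\label{sys}
\begin{split}
\rho_t+\div(\rho v)&=0,\\
\rho v_t+\rho v\cdot\na v-\Delta v&=-\rho\na K\rho\qquad\text{in }[0,\infty)\times\T^d .
\end{split}
\end{equation}
Here $\T^d=\R^d/(2\pi\Z)^d$, the average of $f$ is denoted by $\{f\}$, and $Kf$ is the mean-free solution of $-\Delta Kf=f-\{f\}$.

When a pressure is present, global solutions near a constant state are known in critical $L^p$-based Besov spaces on $\R^d$. We refer to \cite{Has,Dan} for the compressible Navier--Stokes system and to \cite{CD} for its Poisson coupling. Pressureless flows with friction in place of viscosity, and with a Riesz force, are treated in \cite{CSX}. In \eqref{sys} the density is damped much more weakly than in those works. Indeed, if we linearize at $(1,0)$ and neglect $v_t$, then $a:=\rho-1$ satisfies
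\[
v-\{v\}=-\na K^2a,\qquad a_t+Ka=0,
\]
so the $k$-th Fourier mode decays only at the rate $|k|^{-2}$. Mucha and O\.za\'nski \cite{MO} discovered that this is still enough for global stability. Our aim is a simple proof of their theorem, in the following form.

\begin{thm}[Main result]\label{thm}
Let $d\geq3$ and $p\in[1,d)$. There are $\epsilon,C>0$, depending only on $d$ and $p$, such that if $\int\rho_0v_0=0$ and
\[
E:=\|\rho_0-1\|_{B^{d/p}_{p,1}(\T^d)}+\|v_0\|_{B^{d/p-1}_{p,1}(\T^d)}\leq\epsilon,
\]
then \eqref{sys} has a global solution with initial data $(\rho_0,v_0)$ satisfying
\[
\rho-1\in C_b([0,\infty);B^{d/p}_{p,1}),\qquad v_t,\na^2v\in L^1((0,\infty);B^{d/p-1}_{p,1}),
\]
\[
\|\rho-1\|_{L^\infty((0,\infty);B^{d/p}_{p,1})}+\|v_t\|_{L^1((0,\infty);B^{d/p-1}_{p,1})}+\|v\|_{L^1((0,\infty);B^{d/p+1}_{p,1})}\leq CE .
\]
It is the only solution with these data in the class
\begin{equation}\label{class}
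\rho\in C([0,\infty);B^{d/p}_{p,1}),\qquad v_t,\na^2v\in L^1_{loc}([0,\infty);B^{d/p-1}_{p,1}).
\end{equation}
\end{thm}

This contains \cite[Theorem~1]{MO}, which is stated for $p\in(\min(d/2,2),d)$ and $\{\rho_0\}=1$. The proof in \cite{MO}, the only earlier one that we know of, passes to Lagrangian coordinates. It needs explicit formulas for the linearized flow, estimates of the transformed operators $\Delta$ and $(-\Delta)^{-1}$ and of their dependence on the velocity, and a transfer of Besov norms between the two coordinate systems. We stay in Eulerian coordinates, where none of this is needed.

Viscosity does not act on the average of $v$. It is therefore convenient to add a friction term which vanishes when the total momentum does:
\begin{equation}\label{mod}
\begin{split}
\rho_t+\div(\rho v)&=0,\\
\rho v_t+\rho v\cdot\na v-\Delta v&=-\rho\na K\rho-\rho\{\rho v\}.
\end{split}
\end{equation}
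Theorem~\ref{thm} is an immediate consequence of the next statement (see Section~\ref{sec_equiv}).

\begin{prop}[Main result for the modified system]\label{prop}
Theorem~\ref{thm} holds with \eqref{mod} in place of \eqref{sys}, and without the assumption $\int\rho_0v_0=0$.
\end{prop}

After division by $\rho$ the Poisson force is linear. In terms of the effective velocity
\[
w:=v+\na K^2a
\]
the system then becomes a heat equation for $w$, coupled to
\[
a_t+\div(av)+Ka=-\div w .
\]
The whole difficulty lies in this last equation. The term $\div(av)$ loses a derivative and cannot be treated as a source, while an $L^p$ energy estimate would call for a coercivity inequality for $K$ in $L^p$. We get around both problems by fixing $t$ and following the function $\tau\mapsto P_j\ee^{-(t-\tau)K}a(\tau)$, where $P_j$ is a dyadic block. It solves a transport equation with no damping term, and the decay is carried by the convolution kernel of $P_j\ee^{-(t-\tau)K}$, which also controls the commutator (Lemma~\ref{lem_damped}).

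The other ingredients are known. The effective velocity is an adaptation of Haspot's \cite{Has}, which comes from Hoff's effective viscous flux \cite{Hoff}; a version with a nonlocal force appears in \cite{CSX}. The commutator is written as in DiPerna and Lions \cite{DL}. Iterating with truncated data and proving convergence in a norm with one derivative less is the classical scheme of the local theory, for which see Danchin \cite{Dan}. The solution spaces, and the spectral computation that we use for the lowest modes, are those of \cite{MO}.

Section~\ref{sec_prelim} recalls the few facts about Besov spaces that we need. Section~\ref{sec_proof} contains the two linear estimates and the proof of Proposition~\ref{prop}. In Section~\ref{sec_equiv} we return to \eqref{sys}.

\section{Preliminaries}\label{sec_prelim}

Throughout, $d\geq3$, $1\leq p<d$ and
\[
\sigma:=d/p>1 .
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$, and $\hat f(k):=\{f\ee^{-\ii k\cdot x}\}$. Constants implicit in $\lec$ depend only on $d$, $p$ and the regularity indices, and never on the time interval.

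Fix a smooth radial function $\chi$ on $\R^d$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, and put $\varphi:=\chi-\chi(2\,\cdot)$. Let $P_j:=\varphi(2^{-j}D)$ for $j\geq0$, $P_{-1}f:=\{f\}$, $P_j:=0$ for $j<-1$, and
\[
S_j:=\sum_{l\leq j}P_l,\qquad \tP_j:=\sum_{|l-j|\leq2}P_l .
\]
For $j\geq0$ the symbol of $P_j$ is supported in $2^{j-1}\leq|k|\leq2^{j+1}$, and that of $\tP_j$ equals $1$ for $2^{j-2}\leq|k|\leq2^{j+2}$. The space $B^s:=B^s_{p,1}(\T^d)$ is normed by
\[
\|f\|_{B^s}:=\sum_{j\geq-1}2^{js}\|P_jf\|_p ,
\]
and $L^qB^s$ stands for $L^q((0,T);B^s)$, where $T\in(0,\infty]$.

A multiplier $m\in C_c^\infty(\R^d)$ acts on periodic functions by
\[
m(D)f=\int_{\R^d}h(y)f(\cdot-y)\dd y,
\]
where the kernel $h$ is the inverse Fourier transform of $m$. Its norm on any $L^q$ is thus at most $\|h\|_{L^1(\R^d)}$. By scaling, $P_j$ and $S_j$ are bounded uniformly in $j$, and a smooth homogeneous multiplier of degree $\kappa$ (set to $0$ at $k=0$), such as $\na$ or $K$, maps $B^{s+\kappa}$ to $B^s$. We also use Nikol'skij's inequality \cite[Section~3.3.2]{ST}: if $\lambda\geq1$ and $\hat f(k)=0$ for $|k|>\lambda$, then
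\begin{equation}\label{nik}
\|f\|_r\lec\lambda^{d/q-d/r}\|f\|_q,\qquad 1\leq q\leq r\leq\infty .
\end{equation}
In particular $B^\sigma\subset C(\T^d)$ and $B^{\sigma-1}\subset L^d\subset L^2$.

For $\alpha=\pm2$, $j\geq0$ and $t\geq0$, the kernel $h$ of $P_j\ee^{-t|D|^\alpha}$ satisfies
\begin{equation}\label{kernel}
\int_{\R^d}\Big(|h|+(2^{-j}+|y|)\,|\na h|\Big)\dd y\lec\exp(-2^{\alpha j}t/8)
\end{equation}
(compare \cite[Lemma~2.4]{BCD}). Indeed, $h=2^{jd}h_0(2^j\cdot)$, where $h_0$ has Fourier transform $\varphi(\xi)\ee^{-\theta|\xi|^\alpha}$ and $\theta:=2^{\alpha j}t$. Since $|\xi|^\alpha\geq1/4$ on the support of $\varphi$, each derivative of this symbol is $O(\ee^{-\theta/8})$. Integration by parts gives $|h_0|+|\na h_0|\lec\ee^{-\theta/8}(1+|y|)^{-d-2}$, and \eqref{kernel} follows.

For nonnegative $X,Y$ and $\lambda>0$, Fubini's theorem shows that
\begin{equation}\label{young}
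X(t)\leq\ee^{-\lambda t}X_0+\int_0^t\ee^{-\lambda(t-\tau)}Y\dd\tau
\quad\Longrightarrow\quad
\sup X+\lambda\int_0^TX\leq2X_0+2\int_0^TY .
\end{equation}
Let $Aw:=-\Delta w+\{w\}$. Duhamel's formula for $P_jw$, combined with \eqref{kernel} for $\alpha=2$ and with \eqref{young}, gives the usual maximal regularity estimate
\begin{equation}\label{heat}
\|w\|_{L^\infty B^{s-1}}+\|w\|_{L^1B^{s+1}}\lec\|w(0)\|_{B^{s-1}}+\|w_t+Aw\|_{L^1B^{s-1}} .
\end{equation}
The block $j=-1$ is included, because $\{w\}'+\{w\}=\{w_t+Aw\}$.

Finally, we need a standard product law:
\begin{equation}\label{prod}
\|fg\|_{B^{s_1+s_2-\sigma}}\lec\|f\|_{B^{s_1}}\|g\|_{B^{s_2}}\qquad\text{if } s_1,s_2\leq\sigma,\quad s_1+s_2\geq2\sigma-2 .
\end{equation}
To check it, put $r:=s_1+s_2-\sigma$, $f_l:=P_lf$ and $g_m:=P_mg$. By symmetry and the triangle inequality it suffices to show that
\[
\|f_lg_m\|_{B^r}\lec2^{ls_1+ms_2}\|f_l\|_p\|g_m\|_p\qquad\text{for }l\leq m .
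\]
If $l\leq m-3$, then $f_lg_m$ has frequencies $|k|\sim2^m$. The left-hand side is then $\lec2^{mr+l\sigma}\|f_l\|_p\|g_m\|_p$ by \eqref{nik}, which suffices as $s_1\leq\sigma$. If $l\geq m-2$, let $q:=\max(1,p/2)$, so that $q\leq p\leq2q$ and $r-\sigma+d/q\geq d/q-2>0$. H\"older's inequality and \eqref{nik} give
\[
\|f_lg_m\|_{B^r}\lec\sum_{j\leq m+3}2^{j(r-\sigma+d/q)}\|f_l\|_{2q}\|g_m\|_{2q}\lec2^{m(r+\sigma)}\|f_l\|_p\|g_m\|_p ,
\]
which proves \eqref{prod}.

\section{Proof of Proposition~\ref{prop}}\label{sec_proof}

We begin with the key estimate. Equations are understood in the sense of distributions. The Fourier coefficients of the solutions below are absolutely continuous in time, which gives a meaning to their initial values.

\begin{lemma}[The damped continuity equation]\label{lem_damped}
Let $0<s\leq\sigma$, $\|u\|_{L^1B^{\sigma+1}}\leq1$ and $F\in L^1B^s$. If $a\in L^\infty B^s$ solves
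\[
a_t+\div(au)+Ka=F,
\]
then $a$ is continuous in time with values in $B^s$, and
\[
\|a\|_{L^\infty B^s}+\|Ka\|_{L^1B^s}\lec\|a(0)\|_{B^s}+\|F\|_{L^1B^s}+\|u\|_{L^1B^{\sigma+1}}\|a\|_{L^\infty B^s}.
\]
\end{lemma}

\begin{proof}
Fix $j\geq0$ and $t\in(0,T)$, and put $\lambda:=4^{-j}/8$. For $\tau\in[0,t]$ let
\[
M:=P_j\ee^{-(t-\tau)K},\qquad\zeta(\tau):=Ma(\tau),
\]
and let $h$ be the kernel of $M$. Since $\partial_\tau M=MK$, the damping term cancels:
\begin{equation}\label{zeta}
\zeta_\tau+u\cdot\na\zeta=MF+R(a),\qquad R(a):=u\cdot\na Ma-M\div(au).
\end{equation}

To estimate the commutator $R(a)$, split $a=a^\flat+a^\sharp$ with $a^\flat:=S_{j-3}a$. We have
\[
R(a^\sharp)(x)=\int_{\R^d}\na h(y)\cdot\big(u(x)-u(x-y)\big)\,a^\sharp(x-y)\dd y,
\]
so \eqref{kernel} with $\alpha=-2$ gives
\[
\|R(a^\sharp)\|_p\lec\ee^{-\lambda(t-\tau)}\|\na u\|_\infty\|a^\sharp\|_p .
\]
The function $a^\flat$ has frequencies $|k|\leq2^{j-2}$. Hence $Ma^\flat=0$ and $R(a^\flat)=-M\div(a^\flat\tP_ju)$. Moreover, $\|a^\flat\|_\infty\lec2^{j(\sigma-s)}\|a\|_{B^s}$ by \eqref{nik}, as $s\leq\sigma$. Using \eqref{kernel} again, we arrive at
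\[
\|R(a)\|_p\lec\ee^{-\lambda(t-\tau)}r_j,\qquad
r_j:=\|\na u\|_\infty\sum_{l\geq j-2}\|P_la\|_p+2^{j(\sigma+1-s)}\|\tP_ju\|_p\|a\|_{B^s}.
\]
Since $s>0$,
\begin{equation}\label{rj}
\sum_{j\geq0}2^{js}r_j\lec\|u\|_{B^{\sigma+1}}\|a\|_{B^s}.
\end{equation}

The function $\zeta$ is a trigonometric polynomial in $x$. Multiplying \eqref{zeta} by $|\zeta|^{p-1}\operatorname{sgn}\zeta$ and integrating by parts, we get
\[
\frac{\mathrm d}{\mathrm d\tau}\|\zeta\|_p\leq\|\div u\|_\infty\|\zeta\|_p+\|MF+R(a)\|_p .
\]
Now $\int_0^T\|\div u\|_\infty\lec1$, $\zeta(t)=P_ja(t)$ and $M=M\tP_j$. Gronwall's lemma and \eqref{kernel} therefore give
\[
\|P_ja(t)\|_p\lec\ee^{-\lambda t}\|\tP_ja(0)\|_p+\int_0^t\ee^{-\lambda(t-\tau)}\big(\|\tP_jF\|_p+r_j\big)\dd\tau ,
\]
and so, by \eqref{young},
\[
\sup_t\|P_ja\|_p+4^{-j}\int_0^T\|P_ja\|_p\lec\|\tP_ja(0)\|_p+\int_0^T\big(\|\tP_jF\|_p+r_j\big).
\]
We multiply by $2^{js}$, sum over $j\geq0$ and use \eqref{rj}. As $\{a\}'=\{F\}$ and $\{Ka\}=0$, this proves the estimate. It also shows that the series $\sum_jP_ja$ of continuous functions of time converges uniformly in $B^s$, which gives the continuity.
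\end{proof}

Next we consider the linear system
\begin{equation}\label{lin}
\begin{split}
a_t+\div(au)+\div v&=F,\\
v_t+Av+\na Ka&=g,
\end{split}
\end{equation}
where $u$, $F$ and $g$ are given. For $z=(a,v)$ we set
\[
|z|_s:=\|a\|_{B^s}+\|v\|_{B^{s-1}},\qquad
\|z\|_{X^s}:=\|a\|_{L^\infty B^s}+\|v\|_{L^\infty B^{s-1}}+\|v\|_{L^1B^{s+1}},
\]
and $X^s$ denotes the corresponding Banach space.

\begin{lemma}[Estimate for the linear system]\label{lem_lin}
There is $\gamma\in(0,1]$, depending only on $d$ and $p$, with the following property. Let $s\in\{\sigma-1,\sigma\}$, $\|u\|_{L^1B^{\sigma+1}}\leq\gamma$, $F\in L^1B^s$ and $g\in L^1B^{s-1}$. Then every solution $z=(a,v)\in X^s$ of \eqref{lin} is continuous in time with values in $B^s\times B^{s-1}$, and
\[
\|z\|_{X^s}+\|v_t\|_{L^1B^{s-1}}\lec|z(0)|_s+\|F\|_{L^1B^s}+\|g\|_{L^1B^{s-1}} .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the sum of the right-hand side above and $\gamma\|a\|_{L^\infty B^s}$. Put $H:=F-\div(au)$, so that $a_t=H-\div v$, and $\|H\|_{L^1B^{s-1}}\lec Q$ by \eqref{prod}.

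The effective velocity $w:=v+\na K^2a$ satisfies $Aw=Av+\na Ka$ and $\div v=\div w+Ka$. Thus
\begin{align*}
w_t+Aw&=g+\na K^2(H-\div v),\\
a_t+\div(au)+Ka&=F-\div w .
\end{align*}
The operator $\na K^2\div$ has order $-2$. Applying \eqref{heat} to the first equation, then Lemma~\ref{lem_damped} to the second, and recalling that $v=w-\na K(Ka)$, we obtain
\begin{equation}\label{almost}
\|z\|_{X^s}+\|Ka\|_{L^1B^s}\lec Q+\|v\|_{L^1B^{s-3}} .
\end{equation}
For every integer $N\geq0$,
\[
\|v\|_{B^{s-3}}\leq2^{-4N}\|v\|_{B^{s+1}}+C_N\sum_{|k|\leq2^{N+1}}|\hat v(k)| .
\]
We fix $N$ so large that the first term is absorbed in \eqref{almost}. Only finitely many modes remain. The zero mode solves $\hat v'+\hat v=\hat g$, and for $k\neq0$
\[
\hat a'=-\ii k\cdot\hat v+\hat H,\qquad\hat v'=-|k|^2\hat v-\ii k|k|^{-2}\hat a+\hat g .
\]
The characteristic polynomial of this system is $(\mu+|k|^2)^{d-1}(\mu^2+|k|^2\mu+1)$, and all its roots have negative real part. By Duhamel's formula, $\int_0^T|\hat v(k)|\leq C_kQ$ for each $k$.

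The left-hand side of \eqref{almost} is therefore $\lec Q$, and so is the norm of $v_t=g-Av-\na Ka$ in $L^1B^{s-1}$. None of the constants depends on $\gamma$, so the term $\gamma\|a\|_{L^\infty B^s}$ is absorbed if $\gamma$ is small. Continuity follows from Lemma~\ref{lem_damped} and the bound on $v_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
As long as $\rho=1+a>0$, system \eqref{mod} is the same as \eqref{lin} with $u=v$, $F=0$ and $g=G(z)$, where
\[
G(z):=-v\cdot\na v-\frac a{1+a}\Delta v-\{av\},\qquad z=(a,v).
\]
Let $\mathcal B$ be the closed ball in $X^\sigma$ with centre $0$ and radius $\eta\in(0,\gamma]$. By \eqref{prod}, $B^\sigma$ is an algebra. Hence, if $\eta$ is small, then on $\mathcal B$ we have $|a|\leq1/2$ and, by the Neumann series, $\|(1+a)^{-1}\|_{L^\infty B^\sigma}\lec1$.

We say that $z$ is an \emph{iterate} of $y=(b,u)\in\mathcal B$ if $z$ solves \eqref{lin} with this $u$, with $F=0$ and with $g=G(y)$. An element of $\mathcal B$ solves \eqref{mod} exactly when it is its own iterate.

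\medskip
\noindent\texttt{Step 1.} We estimate the iterates.
\medskip

Let $s\in\{\sigma-1,\sigma\}$ and $y_i=(b_i,u_i)\in\mathcal B$, $i=1,2$. With $(\delta b,\delta u):=y_1-y_2$,
\[
G(y_2)-G(y_1)=\delta u\cdot\na u_1+\frac{b_2\,\Delta\delta u}{1+b_2}+u_2\cdot\na\delta u+\frac{\delta b\,\Delta u_1}{(1+b_1)(1+b_2)}+\{\delta b\,u_1+b_2\,\delta u\}.
\]
By \eqref{prod},
\[
B^\sigma\cdot B^{s-1}\subset B^{s-1},\qquad B^{\sigma-1}\cdot B^s\subset B^{s-1},\qquad B^\sigma\cdot B^s\subset B^s .
\]
We use the first inclusion for the first two terms, the second for the next two, and the third for the average and for the quotient $\delta b/((1+b_1)(1+b_2))$. Each time we bound the factor containing $u_1$ or $\delta u$ in $L^1$ in time, except that in $\delta u\cdot\na u_1$ we take $\delta u$ in $L^\infty B^{s-1}$; the remaining factors are bounded in $L^\infty$ in time. This gives
\begin{equation}\label{G}
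\|G(y_1)-G(y_2)\|_{L^1B^{s-1}}\lec\eta\|y_1-y_2\|_{X^s}.
\end{equation}

Suppose that $z=(a,v)\in X^\sigma$ is an iterate of $y\in\mathcal B$, and note that $G(0)=0$. For small $\eta$, Lemma~\ref{lem_lin} and \eqref{G} with $s=\sigma$ yield
\begin{equation}\label{bound}
\|z\|_{X^\sigma}+\|v_t\|_{L^1B^{\sigma-1}}\leq C_0|z(0)|_\sigma+\tfrac12\|y\|_{X^\sigma}.
\end{equation}
Suppose next that $z_i=(a_i,v_i)\in\mathcal B$ is an iterate of $y_i$, $i=1,2$. Then $z_1-z_2$ solves \eqref{lin} with $u=u_1$, $F=-\div(a_2\,\delta u)$ and $g=G(y_1)-G(y_2)$, and we have $\|F\|_{L^1B^{\sigma-1}}\lec\eta\|\delta u\|_{L^1B^\sigma}$. For small $\eta$, Lemma~\ref{lem_lin} and \eqref{G} with $s=\sigma-1$ yield
\begin{equation}\label{contr}
\|z_1-z_2\|_{X^{\sigma-1}}\leq C_0|z_1(0)-z_2(0)|_{\sigma-1}+\tfrac12\|y_1-y_2\|_{X^{\sigma-1}}.
\end{equation}
From now on $\eta$ is fixed. Neither $\eta$ nor $C_0$ depends on the time interval.

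\medskip
\noindent\texttt{Step 2.} We construct the solution.
\medskip

Let $z_0:=(\rho_0-1,v_0)$, so that $E=|z_0|_\sigma$. Choose $C_1=C_1(d,p)$ with $C_0|S_nz_0|_\sigma\leq C_1E$ for all $n$, and put $\epsilon:=\eta/(4C_1)$. Set $z^0:=0$, and let $z^{n+1}=(a^{n+1},v^{n+1})$ be the iterate of $z^n$ with initial value $S_nz_0$. We claim that all $z^n$ are well defined, belong to $C([0,\infty);H^m)$ for every $m$, and satisfy, with $T=\infty$,
\begin{equation}\label{unif}
\|z^n\|_{X^\sigma}\leq2C_1E\leq\eta/2 .
\end{equation}

Assume this for $z^n$. Then $u=v^n$, $g=G(z^n)$ and $S_nz_0$ are smooth in $x$, and \eqref{lin} is solved by the Galerkin method. Indeed, integrate by parts in the top-order part of $\div(au)$ and absorb $\div v$ by the viscosity. On any finite time interval, and for each $m$, this gives
\[
\frac{\mathrm d}{\mathrm dt}\|(a,v)\|_{H^m}^2+\|\na v\|_{H^m}^2\leq C\big(1+\|(a,v)\|_{H^m}^2\big),
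\]
where $C$ depends on $m$, $u$, $g$ and the interval. So $z^{n+1}$ exists and is smooth in $x$. Applying \eqref{bound} on $(0,T)$ and letting $T\to\infty$ gives \eqref{unif} for $z^{n+1}$.

Since $z^{n+1}(0)-z^n(0)=P_nz_0$ for $n\geq1$, and $|P_nz_0|_{\sigma-1}\lec2^{-n}E$, estimate \eqref{contr} gives
\[
\|z^{n+1}-z^n\|_{X^{\sigma-1}}\leq C2^{-n}E+\tfrac12\|z^n-z^{n-1}\|_{X^{\sigma-1}} .
\]
These differences are therefore summable, and $z^n$ converges in $X^{\sigma-1}$ to some $z=(a,v)$ with $z(0)=z_0$. By Fatou's lemma, $z$ satisfies \eqref{unif} as well. Furthermore, $G(z^n)\to G(z)$ in $L^1B^{\sigma-2}$ by \eqref{G}, and $a^{n+1}v^n\to av$ in $L^1B^{\sigma-1}$ by \eqref{prod}. Thus $z$ is its own iterate, and $(1+a,v)$ solves \eqref{mod}. Lemma~\ref{lem_lin} gives its continuity in $B^\sigma\times B^{\sigma-1}$, and \eqref{bound} gives the required estimate.

\medskip
\noindent\texttt{Step 3.} We prove uniqueness.
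\medskip

Let $(1+\tilde a,\tilde v)$ be a solution of \eqref{mod} in the class \eqref{class} with the same data. Then $\tilde z:=(\tilde a,\tilde v)$ is continuous with values in $B^\sigma\times B^{\sigma-1}$. Also $\tilde v\in L^1_{loc}B^{\sigma+1}$, because $\|\tilde v\|_{B^{\sigma+1}}\lec|\{\tilde v\}|+\|\Delta\tilde v\|_{B^{\sigma-1}}$.

Suppose that $t_0:=\sup\{t\geq0\colon\tilde z=z\text{ on }[0,t]\}$ is finite. Then $\tilde z(t_0)=z(t_0)$ and $|z(t_0)|_\sigma\leq\eta/2$. Hence, on a short interval $(t_0,t_0+T)$, both $z$ and $\tilde z$ belong to $\mathcal B$, and each is its own iterate. By \eqref{contr} they coincide on this interval, which contradicts the definition of $t_0$.
\end{proof}

\section{Equivalence of the original and the modified system}\label{sec_equiv}

Let $(\rho,v)$ be a solution of \eqref{sys} or of \eqref{mod} in the class \eqref{class}, with the data of Theorem~\ref{thm}. Both $v_t$ and $\rho_t=-\div(\rho v)$ belong to $L^1_{loc}B^{\sigma-1}\subset L^1_{loc}L^2$. So the momentum $\{\rho v\}$ is locally absolutely continuous, and
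\[
\{\rho v\}'=\{\rho v_t-v\div(\rho v)\}=\{\rho v_t+\rho v\cdot\na v\}.
\]
We have $\{\Delta v\}=0$, and $\{\rho\na K\rho\}=0$ because $\na K$ is skew-symmetric on $L^2$. Therefore $\{\rho v\}'=0$ in the case of \eqref{sys}, and $\{\rho v\}'=-\{\rho\}\{\rho v\}$ in the case of \eqref{mod}. In either case $\{\rho_0v_0\}=0$ forces $\{\rho v\}\equiv0$. For such data the two systems thus have the same solutions in the class \eqref{class}, and Theorem~\ref{thm} follows from Proposition~\ref{prop}. \qed

\end{document}
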